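\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\I}{{\cal I}}
\newcommand{\G}{{\cal G}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Sharp Polarization Bounds on Loop-induced Decays of \\ a Scalar into Two $Z$ Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how closely a scalar $S$ that decays into $ZZ$ through a loop can imitate a Higgs boson. For a loop of vector-like fermions or scalars, we prove that the Higgs-like form factor is smaller than $(5-\pi^2/2)/\gamma$ times the dimension-five one, where $\gamma$ is the relative boost factor of the two bosons. The bound holds for all virtualities and all loop masses above $m_S/2$, and the constant is optimal. It leaves two possibilities for any number of such multiplets, with couplings of any sign. Either the longitudinal fraction is below $1/3$, while that of a Higgs boson is always above $1/3$, or the rate is at least $58\gamma^2$ times smaller than it would be without cancellations. We also find all four-lepton angular distributions that a scalar can produce through arbitrary chirality-dependent couplings. This shows exactly when a CP-odd coupling acts as an azimuthal phase shift, and gives one angular moment that vanishes if and only if the vertex has the form required by the Higgs mechanism. The angular tests do not require the width of the resonance to be resolved.
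\end{abstract}

\maketitle

\section{Introduction}

In the standard model (SM) the mass of the $Z$ boson and its coupling to the Higgs boson come from a single term,
\be
\frac12 m_Z^2\left(1+\frac hv\right)^2 Z_\mu Z^\mu ,
\ee
so the $hZZ$ vertex is proportional to the metric tensor. An electroweak singlet $S$ can also decay into $ZZ$, through a loop of charged ``messengers.'' Heavy messengers generate the operators $SZ_{\mu\nu}Z^{\mu\nu}$ and $SZ_{\mu\nu}\tilde Z^{\mu\nu}$. Telling the two situations apart tests the Higgs mechanism.

Cao, Jackson, Keung, Low and Shu~\cite{CJKLS} proposed two ways of doing so. They estimated that an observable loop-induced resonance is about $10^3$ times narrower than a Higgs boson of the same mass. They also compared the angular distributions of the three operators in $ZZ\to4\ell$, and showed that the CP-odd one shifts the phase of the azimuthal distribution. The first test needs the Higgs-like width to exceed the detector resolution. It does not apply at 125 GeV, nor to a heavier scalar with a small share of the Higgs coupling. The second was derived for on-shell $Z$ bosons with SM lepton couplings, and for messengers much heavier than $S$.

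Later work extended the angular analysis to likelihood fits~\cite{Gao,DeRujula}, photon exchange~\cite{Chen} and general form factors~\cite{Buchalla,PO}. Singlet imposters with dimension-five couplings were studied in Refs.~\cite{LL,LLS}. The loop functions are known with their full mass dependence; see for example Ref.~\cite{Phan}. Closest to our question is Ref.~\cite{Yoon}, which found that mass splittings among vector-like quarks are needed for an enhanced longitudinal mode. We are not aware of a bound on the polarization that is uniform in the masses. Separately, electroweak corrections have been found to change substantially the spin density matrix extracted with fixed lepton couplings~\cite{Grossi,DelGratta,DelGratta2}. It is therefore useful to know what the distribution implies when those couplings are left free.

In this work we replace the heavy-mass comparison of Ref.~\cite{CJKLS} by an inequality with an optimal constant, Eq.~(\ref{eq:main}). It holds down to the messenger threshold and for off-shell bosons. From it we derive a bound that ties the polarization to the width for arbitrary sets of fermion and scalar messengers. We also remove the assumption on the lepton couplings from the angular analysis.

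The paper is arranged as follows. Section II treats the helicity amplitudes and the general angular distribution. Section III contains the bounds on loop-induced decays, and Section IV turns them into statements about the width and the angular moments. Section V concludes. Two appendices contain the longer proofs.

\section{Helicity Amplitudes for $S\to(\ell_1\bar\ell_1)(\ell_2\bar\ell_2)$}

Consider two massless lepton pairs of different flavor, with momenta $k_i$, invariant masses $m_i>0$ and chiralities $\sigma=(\sigma_1,\sigma_2)$. Define
\be
P=k_1\cdot k_2,\qquad \mu=m_1m_2,\qquad \gamma=P/\mu>1 .
\ee
We allow any amplitude in which the two conserved lepton currents are contracted with a tensor built from $k_1$ and $k_2$:
\be
\label{eq:tensor}
{\cal M}^\sigma_{\alpha\beta}=F_1^\sigma\,(P g_{\alpha\beta}-k_{2\alpha}k_{1\beta})+F_2^\sigma\,\mu\, g_{\alpha\beta}+F_3^\sigma\,\epsilon_{\alpha\beta\rho\tau}k_1^\rho k_2^\tau .
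\ee
The twelve $F_i^\sigma$ are arbitrary complex functions of $m_1$ and $m_2$. They absorb the $Z$ and photon propagators, the lepton couplings and any contact terms. The Higgs mechanism gives $F_2$ alone. For on-shell $Z$ bosons, the couplings of Ref.~\cite{CJKLS} are $c_1=m_Z^2F_2/m_S$, $c_2=-m_SF_1$ and $c_3=m_SF_3$, once the propagators and lepton couplings are removed.

In the phase convention of Ref.~\cite{CJKLS} the helicity amplitudes are $A_\pm=E\pm iO$ and $A_0$, with
\be
\label{eq:hel}
E=\mu(\gamma F_1+F_2),\qquad A_0=-\mu(F_1+\gamma F_2),\qquad O=\mu\sqrt{\gamma^2-1}\,F_3 .
\ee
Let $\theta_i$ be the lepton angle in the rest frame of pair $i$, measured from the direction of flight of the pair. Let $\phi$ be the relative azimuth of the two leptons. With the normalization $\sum_{\sigma,\lambda}|A^\sigma_\lambda|^2=1$, the distribution at fixed $m_1,m_2$ is
\begin{gather}
D\equiv\frac{32\pi}{9}\frac{d\Gamma}{\Gamma\, d\cos\theta_1\,d\cos\theta_2\,d\phi}=\sum_\sigma\Big|\sum_\lambda A^\sigma_\lambda e^\sigma_\lambda\Big|^2 ,\\
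e^\sigma_\pm=\tfrac12(1\pm\sigma_1\cos\theta_1)(1\pm\sigma_2\cos\theta_2)e^{\pm i\phi},\qquad
e^\sigma_0=\sigma_1\sigma_2\sin\theta_1\sin\theta_2 .
\end{gather}
Since $e^{-\sigma}_\lambda=(e^\sigma_{-\lambda})^*$, the chiralities $\sigma$ and $-\sigma$ can be combined.\footnote{Symmetries of this kind were exploited for $B\to K^*\ell\ell$ in Ref.~\cite{Egede}.} Put $\tilde A_\lambda=A^*_{-\lambda}$ and define two positive semidefinite $3\times3$ matrices,
\be
\label{eq:UV}
U=A^{++}A^{++\dagger}+\tilde A^{--}\tilde A^{--\dagger},\qquad
V=A^{+-}A^{+-\dagger}+\tilde A^{-+}\tilde A^{-+\dagger}.
\ee
With $u_i=1+\cos\theta_i$ and $d_i=1-\cos\theta_i$ we obtain
\begin{align}
\label{eq:general}
D={}&\tfrac14\left(U_{++}u_1^2u_2^2+U_{--}d_1^2d_2^2+V_{++}u_1^2d_2^2+V_{--}d_1^2u_2^2\right)\nonumber\\
&+\sin\theta_1\sin\theta_2\,\re\!\left[e^{i\phi}\left(U_{+0}u_1u_2+U_{0-}d_1d_2-V_{+0}u_1d_2-V_{0-}d_1u_2\right)\right]\nonumber\\
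&+\sin^2\theta_1\sin^2\theta_2\left[f_L+\tfrac12\re(Xe^{2i\phi})\right].
\end{align}
Here $f_L=U_{00}+V_{00}$ is the longitudinal fraction and $X=U_{+-}+V_{+-}$. The angular functions are linearly independent. The distribution therefore measures fifteen real numbers, one of which is fixed by the normalization.

Three combinations will be needed. With $J=U_{+0}+U_{0-}+V_{+0}+V_{0-}$, integration of Eq.~(\ref{eq:general}) gives
\be
\label{eq:moments}
f_L=2-5\langle\cos^2\theta_i\rangle,\qquad X=4\langle e^{-2i\phi}\rangle,\qquad
J=\tfrac{25}2\langle\sin2\theta_1\sin2\theta_2\,e^{-i\phi}\rangle .
\ee
These are the rank-two moments, which are known not to involve the lepton analyzing powers~\cite{DelGratta}. In terms of amplitudes, $X=\sum_\sigma A_+A_-^*$ and $J=\sum_\sigma(A_+A_0^*+A_0A_-^*)$. They determine the real Gram matrix of the vectors $v^\sigma=(E^\sigma,O^\sigma,A_0^\sigma)^T$:
\be
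\label{eq:gram}
\G\equiv\re\sum_\sigma v^\sigma v^{\sigma\dagger}=\frac14
\begin{pmatrix}
1-f_L+2\re X&2\im X&2\re J\\
2\im X&1-f_L-2\re X&2\im J\\
2\re J&2\im J&4f_L
\end{pmatrix}.
\ee
Three conclusions follow, with no assumption on the lepton couplings.

\begin{itemize}

\item {\em The possible distributions.} For $p,q\ge0$ with $p+q=f_L$, define
\begin{align}
\alpha_+&=U_{++}-|U_{+0}|^2/p,&\alpha_-&=U_{--}-|U_{0-}|^2/p,\nonumber\\
\beta_+&=V_{++}-|V_{+0}|^2/q,&\beta_-&=V_{--}-|V_{0-}|^2/q .
\end{align}
If $p$ or $q$ is zero, the numerators above it must vanish and the quotients are dropped. A function of the form (\ref{eq:general}) is produced by some amplitude (\ref{eq:tensor}) if and only if, for some such $p$ and $q$, all $\alpha_\pm,\beta_\pm\ge0$ and
\be
\label{eq:cone}
\left|X-\frac{U_{+0}U_{0-}}p-\frac{V_{+0}V_{0-}}q\right|\le\sqrt{\alpha_+\alpha_-}+\sqrt{\beta_+\beta_-}\ .
\ee
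Incoherent sums over several scalars give exactly the same set. The proof is in Appendix B.

\item {\em The phase shift.} Suppose that $\G$ has rank one, with range spanned by a real vector $n$. For every real $k\perp n$ we have $\sum_\sigma|k\cdot v^\sigma|^2=k^T\G k=0$. Each $v^\sigma$ is therefore a complex multiple of $n$. Writing $n=(M_T\cos\delta,M_T\sin\delta,M_L)^T$, we find
\begin{align}
\label{eq:shift}
D\propto{}&M_T^2\left[\tfrac12(1+\cos^2\theta_1)(1+\cos^2\theta_2)+2\xi\cos\theta_1\cos\theta_2\right]\nonumber\\
&+M_LM_T\left[\tfrac12\sin2\theta_1\sin2\theta_2+2\xi\sin\theta_1\sin\theta_2\right]\cos(\phi+\delta)\nonumber\\
&+\sin^2\theta_1\sin^2\theta_2\left[M_L^2+\tfrac12M_T^2\cos(2\phi+2\delta)\right],
\end{align}
where $\xi={\rm tr}\,U-{\rm tr}\,V$. This is the formula of Ref.~\cite{CJKLS}, with $\xi$ in place of the squared lepton asymmetry. Conversely, Eq.~(\ref{eq:shift}) gives $\G\propto nn^T$. Thus the phase-shift formula holds if and only if $\G$ has rank one, and every chirality then has the same $\delta$ and $M_L/M_T$.

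\item {\em The Higgs vertex.} Equation~(\ref{eq:hel}) gives $\gamma E+A_0=\mu(\gamma^2-1)F_1$. Evaluating $\sum_\sigma\left[|\gamma E+A_0|^2+(\gamma^2-1)|O|^2\right]$ with Eq.~(\ref{eq:gram}), we obtain
\begin{align}
\label{eq:null}
{\cal N}&\equiv\frac{2\gamma^2-1}4(1-f_L)+f_L+\frac12\re X+\gamma\,\re J\nonumber\\
&=\mu^2(\gamma^2-1)^2\sum_\sigma\left(|F_1^\sigma|^2+|F_3^\sigma|^2\right).
\end{align}
The moment ${\cal N}$ is never negative. It vanishes if and only if the vertex is proportional to $g_{\alpha\beta}$ for all four chiralities. In that case
\be
\label{eq:fLH}
f_L=\frac{\gamma^2}{2+\gamma^2}>\frac13 .
\ee

\end{itemize}

\section{New Physics and Loop-induced Decays of $S$}

We take $S$ to be a singlet coupled to any number of messenger multiplets,
\be
\label{eq:L}
{\cal L}=\sum_i\bar\psi_i\left[i\gamma^\mu D_\mu-M_i-S(y_i+i\tilde y_i\gamma_5)\right]\psi_i+\sum_i\left[|D_\mu\chi_i|^2-(M_i^2+\lambda_iS)|\chi_i|^2\right].
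\ee
As in the fermion models of Ref.~\cite{CJKLS}, the messengers couple to the SM only through gauge fields, and $S$ does not mix with the Higgs boson. We assume $M_i>m_S/2$, so that $S$ cannot decay into a messenger pair, and work at one loop. Couplings of $S$ between different mass eigenstates do not contribute, because the gauge vertices are diagonal.

The couplings $\tilde y_i$ contribute only to $F_3$. The other form factors are
\be
\label{eq:sum}
F^\sigma_{1,2}=\sum_iw_i^\sigma f^{(i)}_{1,2}\, ,
\ee
where the real loop functions $f_{1,2}^{(i)}$ depend only on the masses and the spin. The weights are
\be
\label{eq:w}
w_i^\sigma=\eta_i\left(g^2\,{\rm Tr}_iT_3^2\;\Delta_W^\sigma+g'^2\,{\rm Tr}_iY^2\;\Delta_B^\sigma\right),
\ee
with $\eta_i=\lambda_i/8\pi^2$ for a scalar and $\eta_i=M_iy_i/2\pi^2$ for a fermion. The complex factors $\Delta^\sigma_{W,B}$ contain the propagators and lepton couplings, and are the same for all messengers. On the two $Z$ poles they reduce to $c_w^2$ and $s_w^2$ times a common factor.

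\subsection{Scalar Loop-induced $S\to ZZ$}

Set $s=m_S^2$, $a=m_1^2$, $b=m_2^2$ and $z=1-x-y$, and define
\be
\I[h]=\int_0^1\!dx\int_0^{1-x}\!\!dy\,\frac{h}{\Delta},\qquad\Delta=M^2-xys-xza-yzb .
\ee
Gauge invariance restricts the vertex to
\be
f_1(Pg^{\alpha\beta}-k_2^\alpha k_1^\beta)+H\left(ab\,g^{\alpha\beta}-a\,k_2^\alpha k_2^\beta-b\,k_1^\alpha k_1^\beta+P\,k_1^\alpha k_2^\beta\right).
\ee
The last three terms vanish against the lepton currents, so $f_2=\mu H$. The terms without $g^{\alpha\beta}$ are finite and come from the triangle diagram alone. After the loop momentum is shifted, their numerator is
\be
\left[(1-2x)k_1+2yk_2\right]^\alpha\left[-2xk_1-(1-2y)k_2\right]^\beta .
\ee
Comparing coefficients gives
\be
\label{eq:scalar}
f_1=\I[4xy],\qquad \gamma f_2=PH=-\I[(1-2x)(1-2y)],\qquad bH=\I[2x(1-2x)] .
\ee

\subsection{Fermion Loop-induced $S\to ZZ$}

For a fermion we square the Dirac operator, which gives $D^2+M^2+\frac12\sigma\cdot F$~\cite{Morgan}. The terms without $\sigma\cdot F$ yield $-2$ times the scalar amplitude, with $\lambda\to2My$. The term linear in $\sigma\cdot F$ has zero trace. The quadratic term is a number times $\I[1](Pg^{\alpha\beta}-k_2^\alpha k_1^\beta)$. That number is $2$, because for large $M$ the low-energy theorem~\cite{LET} requires the fermion result to be four times the scalar one. With an overall factor of $2$ absorbed in $\eta_i$,
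\be
\label{eq:fermion}
f_1=\I[1-4xy],\qquad\gamma f_2=+\I[(1-2x)(1-2y)] .
\ee

\subsection{A Bound for All Masses}

Our main result concerns the ratio $t=\gamma f_2/f_1$. For all $m_1+m_2<m_S<2M$ we have $f_1>0$ and
\be
\label{eq:main}
\boxed{\ -\kappa<t<0\ \ \text{(fermion)},\qquad 0<t<\frac1{16}\ \ \text{(scalar)},\qquad\kappa\equiv5-\frac{\pi^2}2\simeq0.0652\ }
\ee
Thus $|t|<\kappa$ for both spins. The constant $\kappa$ cannot be lowered, since a fermion approaches it as $m_{1,2}/m_S\to0$ and $M\to m_S/2$. The proof is in Appendix A.

For large $M$ one finds $t\simeq-P/60M^2$ for a fermion and $t\simeq P/30M^2$ for a scalar. The former agrees with the scaling $c_1\propto m_Z^4$ noted in Ref.~\cite{CJKLS}. That leading term is not a bound: in the extremal limit it gives only about half of $\kappa$. For on-shell $Z$ bosons, Eq.~(\ref{eq:main}) reads
\be
\left|\frac{c_1}{c_2}\right|<\frac{(10-\pi^2)\,m_Z^4}{m_S^2(m_S^2-2m_Z^2)},
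\ee
and the sign of $c_1/c_2$ identifies the spin of the messenger.

\subsection{Several Messengers}

Write $\|F\|^2=\sum_\sigma|F^\sigma|^2$, and let
\be
\hat F^\sigma=\sum_i|w_i^\sigma|f_1^{(i)},\qquad K=\|\hat F\|/\|F_1\|\ge1 .
\ee
Here $\hat F$ is the dimension-five form factor that would result if all messengers added constructively, and $K$ measures the cancellation among them. By Eq.~(\ref{eq:w}), $K=1$ in each of the following cases:
\begin{itemize}
\item a single multiplet;
\item any number of multiplets in the same electroweak representation, with $\eta_i$ of one sign;
\item on the $Z$ poles, any set of multiplets with $\eta_i$ of one sign.
\end{itemize}
For every messenger sector, Eqs.~(\ref{eq:sum}) and (\ref{eq:main}) give
\be
\label{eq:norm}
\|F_2\|\le\frac\kappa\gamma\|\hat F\| .
\ee
We combine this with an identity that follows from Eq.~(\ref{eq:hel}),
\be
\label{eq:id}
\|E\|^2-\|A_0\|^2=\mu^2(\gamma^2-1)\left(\|F_1\|^2-\|F_2\|^2\right).
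\ee

Suppose first that $\kappa K<\gamma$, which is guaranteed if $K\le15$. Then $u=\|F_2\|/\|F_1\|\le\kappa K/\gamma<1$. Using $\|E\|\le\mu(\gamma+u)\|F_1\|$ in Eq.~(\ref{eq:id}), we get
\be
\frac{\|A_0\|^2}{\|E\|^2}\le1-\frac{(\gamma^2-1)(1-u^2)}{(\gamma+u)^2}=\left(\frac{1+\gamma u}{\gamma+u}\right)^2 .
\ee
The right side increases with $u$, and a CP-odd coupling can only lower $f_L$. Hence
\be
\label{eq:fLloop}
f_L\le\frac{r^2}{2+r^2}<\frac13,\qquad r=\frac{\gamma(1+\kappa K)}{\gamma^2+\kappa K}\, .
\ee

Now let $K$ be arbitrary, and suppose that $f_L\ge1/3$. Then $\|A_0\|^2\ge\|E\|^2+\|O\|^2$, so Eq.~(\ref{eq:id}) implies $\|F_1\|\le\|F_2\|$. The rate is proportional to
\be
2\|E\|^2+2\|O\|^2+\|A_0\|^2\le3\|A_0\|^2\le3\mu^2(1+\gamma)^2\|F_2\|^2 .
\ee
Let $\hat\Gamma$ be the rate computed with $F_1=\hat F$ and $F_2=F_3=0$. In the same units it is $\mu^2(2\gamma^2+1)\|\hat F\|^2$. We use Eq.~(\ref{eq:norm}) and the inequality $3(1+\gamma)^2\le4(2\gamma^2+1)$, valid for $\gamma\ge1$. At every $m_1$ and $m_2$ the result is
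\be
\label{eq:dich}
\boxed{\ \text{either}\quad f_L<\frac13\qquad\text{or}\quad\frac\Gamma{\hat\Gamma}\le\frac{4\kappa^2}{\gamma^2}<\frac1{58\,\gamma^2}\ }
\ee
This holds for any number of messengers, with any representations, signs and CP phases.

\section{Observables}

\subsection{The Decay Width}

For on-shell $Z$ bosons the reference width is
\be
\hat\Gamma=\frac{m_S^3}{64\pi}\,{\cal P}\!\left(\frac{m_Z^2}{m_S^2}\right)\Big[\sum_i|\eta_i|\left(g^2c_w^2\,{\rm Tr}_iT_3^2+g'^2s_w^2\,{\rm Tr}_iY^2\right)f_1^{(i)}\Big]^2,
\ee
with ${\cal P}(x)=\sqrt{1-4x}\,(1-4x+6x^2)$. For one heavy fermion doublet this is the loop-suppressed width of Ref.~\cite{CJKLS}.

Cancellations among messengers can defeat an angular test, since they can remove $F_1$ and leave only $F_2$. Equation~(\ref{eq:dich}) gives the cost. A loop-induced scalar polarized like a Higgs boson has a $ZZ$ width below the already loop-suppressed $\hat\Gamma$ by a further factor of more than $100$ at 200 GeV, and more than $4000$ at 400 GeV. Table~\ref{tab} lists some values.

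\begin{table}[h]
\begin{tabular}{ccc|c|c|c|c}
$m_S$&$m_1$&$m_2$&\ $\gamma$\ &\ $f_L$, Higgs\ &\ $f_L$, loop with $K=1$\ &\ $\Gamma/\hat\Gamma$ if $f_L\ge1/3$\\
\hline
125&$m_Z$&25&1.47&0.518&$<0.200$&$<8.0\times10^{-3}$\\
200&$m_Z$&$m_Z$&1.41&0.497&$<0.213$&$<8.7\times10^{-3}$\\
400&$m_Z$&$m_Z$&8.62&0.974&$<0.0076$&$<2.3\times10^{-4}$
\end{tabular}
\caption{\label{tab}{\em Equations (\ref{eq:fLH}), (\ref{eq:fLloop}) and (\ref{eq:dich}) for $m_Z=91.19$ GeV. Masses are in GeV.}}
\end{table}

\subsection{Angular Distributions}

The value $f_L=1/3$ separates Eq.~(\ref{eq:fLH}) from Eq.~(\ref{eq:fLloop}) at every mass. The comparison therefore survives integration over $m_1$ and $m_2$, with any mass cuts. Equation~(\ref{eq:moments}) gives $\langle3\cos^2\theta_i-1\rangle=(1-3f_L)/5$, so
\be
\langle3\cos^2\theta_i-1\rangle\ 
\begin{cases}
<0&\text{for the Higgs mechanism},\\
>0&\text{for a loop with }K\le15\text{ throughout the sample}.
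\end{cases}
\ee
This sign test applies on both sides of the $ZZ$ threshold and includes photon exchange. The moment ${\cal N}$ can also be averaged over a sample, with $\gamma$ evaluated event by event, because it is non-negative at each point.

The azimuthal angle gives a second test. If all messengers share one representation, each $v^\sigma$ is a complex number times a common real vector. The phase-shift formula (\ref{eq:shift}) is then exact at one loop, at each $m_1$ and $m_2$, even with photon exchange. The coefficient of $\cos(2\phi+2\delta)$ in $(2\pi/\Gamma)\,d\Gamma/d\phi$ equals $(1-f_L)/4$. It is below $1/6$ for a Higgs boson and above $1/6$ for such a loop with $K\le15$, whatever the CP phase.

Finally, Eqs.~(\ref{eq:hel}) and (\ref{eq:norm}) give
\be
\|E+\gamma A_0\|\le\frac{\kappa K}\gamma\,\|\gamma E+A_0\| .
\ee
Both norms are determined by $\G$. The measured moments thus put a lower limit on the cancellation needed by any sector of the form (\ref{eq:L}). All moments refer to distributions corrected for acceptance and background.

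\section{Conclusion}

We have bounded the Higgs-like part of a loop-induced $SZZ$ vertex for all virtualities and all messenger masses above $m_S/2$, with the optimal constant $5-\pi^2/2$. As a result, a loop-induced decay has a longitudinal fraction below $1/3$, unless cancellations reduce its rate by a factor of at least $58\gamma^2$. A Higgs boson always has a fraction above $1/3$. This criterion remains available when the width test of Ref.~\cite{CJKLS} is not. We have also characterized the angular distributions allowed by arbitrary lepton currents, and found the exact conditions for a pure phase shift and for the Higgs vertex.

The loop bounds are one-loop statements, and we have not proved them for messengers lighter than $m_S/2$. They do not cover couplings of the messengers to the Higgs doublet, mixing of $S$ with the Higgs boson, or heavy vectors that mix with the $Z$. Each of these is an additional source of $F_2$. The results of Section II hold for any amplitude of the form (\ref{eq:tensor}), which excludes box diagrams and real radiation.

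\section*{Appendix A: Proof of the Bound on $t$}

We use units with $M=1$, so that $s<4$. Write $\sqrt a=\rho\,\zeta$ and $\sqrt b=\rho(1-\zeta)$, where $\rho^2<s$ and $0<\zeta<1$. On the integration region,
\be
xys+xza+yzb\le s\,[x+z(1-\zeta)]\,[y+z\zeta]\le s/4<1,
\ee
because the two brackets add up to one. Hence $\Delta>0$, and $1/\Delta$ can be expanded in a uniformly convergent geometric series. Define
\be
I_0=-\I[(1-2x)(1-2y)],\qquad I_s=\I[4xy],\qquad I_f=\I[1-4xy].
\ee
The last two are positive. We must show that $I_0>0$, $I_0<\kappa I_f$ and $I_0<I_s/16$.

{\em The sign.} In the last relation of Eq.~(\ref{eq:scalar}), substitute $y=(1-x)\tau$. Then
\be
\Delta(x)=1-x(1-x)[s\tau+a(1-\tau)]-b(1-x)^2\tau(1-\tau),
\ee
and $\Delta(1-x)-\Delta(x)=b\,\tau(1-\tau)(1-2x)$. The numerator, including the Jacobian, is $2x(1-x)(1-2x)$, which is odd under $x\to1-x$. Symmetrizing gives
\be
H=\int_0^1\!d\tau\int_0^1\!dx\,\frac{x(1-x)(1-2x)^2\,\tau(1-\tau)}{\Delta(x)\,\Delta(1-x)}>0 .
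\ee
Therefore $I_0=PH>0$.

{\em The series.} We expand $1/\Delta$ and use $\int dx\,dy\,x^py^qz^r=p!\,q!\,r!/(p+q+r+2)!$. With $n=j+k$, this gives
\be
I_{0,s,f}=\sum_{i,j,k\ge0}\omega_{ijk}\,N_{0,s,f}\,s^ia^jb^k,\qquad
\omega_{ijk}=\frac{(i+n)!\,(i+j)!\,(i+k)!\,n!}{i!\,j!\,k!\,(2i+2n+4)!},
\ee
where
\begin{align}
N_0&=2(i-n-2jk),\nonumber\\
N_s&=4(i+j+1)(i+k+1),\\
N_f&=(4n+6)\,i+4n^2+10n+8-4jk .\nonumber
\end{align}
Both $N_s$ and $N_f$ are positive. It is enough to prove the two upper bounds separately for the coefficient of each $a^jb^k$.

Fix $j$ and $k$, and denote by a bar the average over $i$ with weights $p_i\propto\omega_{ijk}s^i$. The ratio of successive weights obeys
\be
\frac{p_{i+1}}{p_i}=\frac s4\,\frac{(i+n+1)(i+j+1)(i+k+1)}{(i+1)(i+n+\frac52)(i+n+3)}\le\frac{(i+j+1)(i+k+1)}{(i+1)(i+n+\frac92)} .
\ee
Here we used $(l+1)(l+\frac92)\le(l+\frac52)(l+3)$ with $l=i+n$. All moments of $i$ are finite, since the ratio tends to $s/4<1$. Clearing the denominators and summing over $i$, we find
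\be
\overline{i\,(i+n+\tfrac72)}\le\overline{(i+j+1)(i+k+1)} .
\ee
The quadratic terms cancel, leaving $\bar\imath\le\frac23(j+1)(k+1)$. Consequently
\be
\label{eq:N0}
\bar N_0\le\tfrac23\,(2-n-4jk).
\ee
There are three cases.

{\em Case $n\ge2$.} Equation~(\ref{eq:N0}) gives $\bar N_0\le0$, and both bounds hold.

{\em Case $n=1$.} Here $\bar N_0=2(\bar\imath-1)\le2/3$ and $\bar N_f\ge22$, so $\bar N_0/\bar N_f\le1/33<\kappa$. If $\bar N_0>0$, then $\bar\imath>1$ and $\bar N_s\ge8+12\bar\imath>20$. Hence $\bar N_0/\bar N_s<1/30$.

{\em Case $n=0$.} For the fermion, $\bar N_0/\bar N_f=\bar\imath/(3\bar\imath+4)$ increases with $\bar\imath$. The mean $\bar\imath$ increases strictly with $s$, because $s\,d\bar\imath/ds$ is the variance of $i$. The supremum is therefore the value of $I_0/I_f$ at $s=4$ and $a=b=0$. At that point $\Delta=1-4xy$, and
\begin{gather}
\I[1]=-\int_0^1\frac{\ln|1-2x|}{2x}\,dx=\frac{\pi^2}8,\qquad I_f=\frac12,\nonumber\\
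\I[x]=\I[y]=-\frac12\int_0^1\ln|1-2x|\,dx=\frac12 .
\end{gather}
It follows that $I_0=-2\I[1]+4\I[x]+I_f=5/2-\pi^2/4$, so $I_0/I_f=\kappa$. This proves the fermion bound. Only the $n=0$ term survives as $a,b\to0$, which shows that $\kappa$ is optimal.

For the scalar, the $n=0$ part of $I_s/16-I_0$ is
\be
\frac14\sum_{i\ge0}\frac{4^i\,(i!)^2}{(2i+4)!}\,(i^2-6i+1)\left(\frac s4\right)^i .
\ee
Only the terms with $1\le i\le5$ are negative. For $s<4$ the sum therefore exceeds
\be
\frac1{24}-\left(\frac4{180}+\frac7{630}+\frac8{1575}+\frac{112}{51975}+\frac{128}{189189}\right)>0.04166-0.04125>0 .
\ee
This completes the proof of Eq.~(\ref{eq:main}).

\section*{Appendix B: The Set of Angular Distributions}

We first show that Eq.~(\ref{eq:cone}) is equivalent to the existence of positive semidefinite matrices $U$ and $V$ with the measured entries. Put $p=U_{00}$ and $q=V_{00}$. Taking the Schur complement of the entry $U_{00}$, we see that $U\succeq0$ if and only if $\alpha_\pm\ge0$ and
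\be
\left|U_{+-}-U_{+0}U_{0-}/p\right|\le\sqrt{\alpha_+\alpha_-}\, .
\ee
For $p=0$ the same statement holds with the convention of Section II. Thus $U_{+-}$ ranges over a disc, and so does $V_{+-}$. Their sum $X$ ranges over the disc whose center and radius are the sums of the two. This is Eq.~(\ref{eq:cone}). The condition is therefore necessary for a single scalar and for any incoherent sum.

For sufficiency we need $U$ and $V$ of the form (\ref{eq:UV}), that is, of rank at most two. Suppose first that both are positive definite. The distribution is unchanged under $(U,V)\to(U+Q,V-Q)$, where $Q$ is Hermitian and has only the entries $Q_{00}$, $Q_{+-}$ and $Q_{-+}$. The matrices $Q$ for which both remain positive semidefinite form a compact convex body in $\mathbb R^3$. Its boundary is connected, and is covered by the two closed sets on which $\det(U+Q)=0$ and $\det(V-Q)=0$.

Neither set is empty. Lowering $Q_{00}$ from zero eventually makes $U+Q$ singular while $V-Q$ stays positive, and raising it does the reverse. By connectedness the two sets meet, and at a common point both matrices have rank at most two. If $U$ or $V$ is singular to begin with, we add $\varepsilon$ times the identity to both and take a convergent subsequence as $\varepsilon\to0$.

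A positive semidefinite matrix of rank at most two is a sum of two outer products, which supplies the $A^\sigma$ in Eq.~(\ref{eq:UV}). Equation~(\ref{eq:hel}) is invertible for $\gamma>1$ and then gives the form factors.

\end{document}
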